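# The Krull filtration of the indecomposables and the growth of the cohomology of spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected space, and suppose that the indecomposables $QH^*X$ of its mod 2 cohomology lie in the $n$-th stage $\mathcal U_n$ of the Krull filtration. We prove the following alternative:

- either $QH^*X$ is locally finite;
- or the sum of the first $N$ Betti numbers of $X$ is at least $N^{\gamma_n-o(1)}$, where $\gamma_n=\log_2(1+2^{1/2n})>1$.

In particular, a cohomology ring with bounded Betti numbers that is finitely generated as an algebra over the Steenrod algebra is noetherian. This extends Kuhn's realization conjecture from modules to algebras. It also proves a conjecture of Nguyen The Cuong, Gaudens, Powell and Schwartz for spaces of almost linear growth. The general case of that conjecture is not settled here. Finally, we prove Conjecture 0.1 of Schwartz's 2001 paper.

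---

Kuhn's conjectures [K] predict that certain small infinite modules over the Steenrod algebra $\mathcal A$ are never the cohomology of a space. Two of them are now theorems [S2], [S3], [DG], [GS]. If $H^*X$ is a finitely generated $\mathcal A$-module, it is finite. If it belongs to some $\mathcal U_n$, it belongs to the category $\mathcal U_0$ of locally finite modules.

These results say nothing about an algebra with few generators and many non-zero products. Its natural measure of size is the module of indecomposables, and the corresponding problem is Conjecture 1 of [CGPS].

**Conjecture A.** *If every element of $\tilde H^*X$ is nilpotent and $QH^*X\in\mathcal U_n$ for some $n$, then $H^*X$ is locally finite.*

Under finiteness hypotheses, this is known for $n=0$ [DW] and follows for $H$-spaces from [CCS]. It is also known when the $s$-th layer of the nilpotent filtration of $QH^*X$ lies in $\mathcal U_s$ for every $s$ [CGPS, Theorem 1.4]. Further non-realization results, which constrain the Bockstein or the cup square, are in [G] and [P].

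Put $b_X(N)=\sum_{i\le N}\dim H^iX$, which may be infinite. Our main result needs no nilpotence hypothesis and no condition on the relations of $H^*X$.

**Theorem 0.1.** *Let $X$ be a connected space such that $QH^*X$ belongs to $\mathcal U_n$ but not to $\mathcal U_0$. Then*
$$\liminf_{N\to\infty}\frac{\log b_X(N)}{\log N}\ \ge\ \gamma_n=\log_2\bigl(1+2^{1/2n}\bigr)>1 .$$

Say that $X$ has *almost linear growth* if this lower limit is at most $1$. A space with bounded Betti numbers is an example.

**Corollary 0.2.** *Let $X$ be a connected space of almost linear growth. If $H^*X$ is finitely generated as an algebra over $\mathcal A$, then it is finitely generated as an algebra.*

**Corollary 0.3.** *Conjecture A holds for connected spaces of almost linear growth.*

A finitely generated unstable module grows at most like a power of $\log N$. So Corollary 0.2 contains Kuhn's realization conjecture.

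Here is an algebra that the theorem excludes and that, to my knowledge, the earlier results do not. Let $P=\Sigma\tilde H^*\mathbf{RP}^2$, let $F(1)$ be the free unstable module on a class of degree one, and consider
$$\bigoplus_{m\ge0}S^m(P)\otimes\Lambda^{3m}F(1).$$
This is an unstable algebra with zero squares and almost linear growth. Its indecomposables $P\otimes\Lambda^3F(1)$ lie in $\mathcal U_3$ but not in $\mathcal U_0$. They have a non-trivial Bockstein, and the second layer of their nilpotent filtration is not in $\mathcal U_2$.

I have not been able to remove the growth hypothesis from Corollary 0.3. I expect that, in Theorem 0.1, $b_X$ in fact grows faster than every polynomial.

The first step of the proof also gives Conjecture 0.1 of [S3], without its finiteness hypothesis. As in [S3], $M_s$ denotes the largest submodule of $M$ in $\mathcal Nil_s$.

**Theorem 0.4.** *Let $d\ge1$, and let $X$ be a $2d$-connected space whose reduced cohomology $M$ has trivial cup products. If $M\in\mathcal Nil_d$ and $M/M_{2d}\in\mathcal U_1$, then $M\in\mathcal Nil_{d+1}$.*

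The proof of Theorem 0.1 takes place in the spaces of null-homotopic maps $BV\to X$. Section 1 attaches to them a rational number $\lambda$, the largest ratio of polynomial degree to cohomological degree. Section 2 shows that the classes attaining this ratio have non-zero external powers. The argument then divides in two.

If $1/\lambda$ is not an integer, these powers cannot be symmetric, and so they generate large representations (Section 3). The idea is that of Borel's formula for elementary abelian actions on homology spheres [B]. Section 4 finds these representations inside $H^*X$ itself, in degrees that can be counted. The use of binary digits there goes back to [FS].

If $1/\lambda$ is an integer, $H^*X$ has infinite transcendence degree (Section 5). This step is a stable version, in several variables, of the extension over $K(\mathbf Z/2,2)$ used by Gaudens and Schwartz [GS]. Section 6 proves Theorem 0.4.

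**Throughout, the prime is 2, $X$ is connected and pointed, $K=H^*X$ and $Q=QK$. No hypothesis of finite type is made.**

## 1. The Krull filtration, the functor $T$ and the slope

We write $H^*V=H^*BV$ and use the following results.

**(1.a)** [L], [S1]. The functor $T_V$, left adjoint to $H^*V\otimes-$, is exact and commutes with colimits and tensor products. It preserves unstable algebras, and it is the left adjoint of $H^*V\otimes -$ in that category too. The degree zero part of an unstable algebra is a Boolean algebra.

**(1.b)** [S1, Chapter 6]. A module $M$ is in $\mathcal U_n$ if and only if $\bar T^{n+1}M=0$. It is in $\mathcal Nil_s$ if and only if $T_VM$ vanishes in degrees less than $s$ for all $V$. A finitely generated module lies in some $\mathcal U_n$.

**(1.c)** [L], [M]. There is a cofiltered system of connected Kan complexes $Y_\alpha$ under $X$, each with finitely many non-trivial homotopy groups, all finite 2-groups, such that
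$$T_VK\cong\operatorname{colim}_\alpha H^*\mathrm{map}(BV,Y_\alpha)$$
naturally in $V$.

**(1.d)** [AW], [HLS]. An unstable subalgebra of $H^*V$ of transcendence degree $r$ is contained in a subalgebra generated by $r$ classes of degree one.

For a finite set $S$, put $V_S=\mathbf F_2^S$, so that $H^*V_S=\mathbf F_2[u_i: i\in S]$. Let $e_i$ be the projection of $V_S$ that kills the $i$-th basis vector and fixes the others.

If $F$ is a functor on vector spaces, its cross effect $F_S\subset F(V_S)$ is the common kernel of the maps $F(e_i)$. It depends exactly on $F$, the symmetric group of $S$ acts on it, and
$$F(V_S)=\bigoplus_{I\subset S}F_I .$$
The functor $F$ has degree at most $d$ if $F_S=0$ whenever $|S|>d$. Degrees add under tensor products. For $F(V)=T_VM$, we have $F_S=\bar T^{|S|}M$.

Let $K(V)$ be the quotient of $T_VK$ by the ideal generated by $(T_V\tilde H^*X)^0$. It is a connected unstable algebra, natural in $V$. We denote its cross effects by $K_S$. Multiplication gives associative, equivariant external products
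$$\boxtimes:K_S\otimes K_{S'}\to K_{S\sqcup S'} .$$

**Lemma 1.1.** *The module of indecomposables of $K(V)$ is $T_VQ$.*

*Proof.* Put $J=T_V\tilde H^*X$. By (1.a), $T_VQ=J/J^2$. The elements of $J^0$ are idempotent, so the ideal that they generate is contained in $J^2$. ∎

In particular, $T_VQ$ vanishes in degree zero.

**Definition 1.2.** Suppose that $Q\in\mathcal U_n$. The *slope* $\lambda$ is the largest of the ratios $k/s$ with $k\ge1$ and $(\bar T^kQ)^s\ne0$. If there is no such ratio, that is, if $Q\in\mathcal U_0$, put $\lambda=0$.

The maximum exists because $k\le n$ and $s\ge1$.

**Proposition 1.3.** *We have $K_S^s=0$ whenever $|S|>\lambda s$. If $\lambda>0$, there is a non-zero class in some $K_S^s$ with $1\le|S|=\lambda s\le n$.*

*Proof.* Filter $K(V)^s$ by the powers of the augmentation ideal. This filtration is finite. By Lemma 1.1, its quotients are quotients of sums of functors
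$$(T_VQ)^{s_1}\otimes\dots\otimes(T_VQ)^{s_r},\qquad s_1+\dots+s_r=s .$$
Each of these has degree at most $\lambda s$, which proves the first assertion. For the second, lift a class that attains the maximum in Definition 1.2. ∎

A non-zero class of $K_S^s$ with $|S|=\lambda s>0$ will be called *extremal*.

The unit of the adjunction gives maps of unstable algebras $\eta_V:K\to K(V)\otimes H^*V$. For every linear map $\varphi:V\to V'$ they satisfy
$$(K(\varphi)\otimes1)\,\eta_V=(1\otimes\varphi^*)\,\eta_{V'}. \tag{1}$$
For $z\in K$ and a monomial $\mu$ in the $u_i$, we write $z/\mu$ for the coefficient of $\mu$ in $\eta_{V_S}(z)$.

**Lemma 1.4.** *The coefficients $z/\mu$ span $K(V_S)$. If $I$ is the set of variables occurring in $\mu$, then $z/\mu$ lies in $K_I$, and it can be computed using $\eta_{V_I}$.*

*Proof.* By the Cartan formula, the coefficients of the unit $K\to T_VK\otimes H^*V$ span a submodule of $T_VK$. The unit factors through this submodule, so by adjunction the submodule is all of $T_VK$. The other assertions follow from (1), applied to the $e_i$ and to the inclusion of $V_I$. ∎

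## 2. Application to mapping spaces

Let $Z_\alpha(V)$ be the component of the constant maps in $\mathrm{map}(BV,Y_\alpha)$. By (1.c),
$$K(V)=\operatorname{colim}_\alpha H^*Z_\alpha(V).$$
All the constructions below are natural in $\alpha$. We omit $\alpha$ from the notation, and cohomology always means the colimit over $\alpha$. Long exact sequences and the spectral sequence of a Borel construction remain available, since filtered colimits are exact.

For $S\neq\emptyset$, let $\Delta_S$ be the quotient of $Z(V_S)$ by the union of the images of the commuting idempotents $Z(e_i)$. Then $\tilde H^*\Delta_S=K_S$. There are two kinds of maps between these spaces.

- A surjection $S\to S'$ defines a linear map $V_S\to V_{S'}$, and hence a map $\Delta_{S'}\to\Delta_S$.
- Restriction to the two summands of $V_{S\sqcup S'}$ defines a map $\Delta_{S\sqcup S'}\to\Delta_S\wedge\Delta_{S'}$, which induces $\boxtimes$.

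The fold map $S\sqcup S\to S$ thus gives maps
$$\Delta_S\longrightarrow\Delta_{S\sqcup S}\longrightarrow\Delta_S\wedge\Delta_S . \tag{2}$$
They are equivariant for the group $C_2$ that exchanges the two copies of $S$, and their composite is the diagonal.

Let $\tilde H_G^*$ denote reduced Borel cohomology for a finite group $G$. We use the following consequence of its spectral sequence.

**(2.a)** If $\tilde H^*\Delta$ vanishes in degrees less than $r$, so does $\tilde H^*_G\Delta$, and $\tilde H^r_G\Delta=(\tilde H^r\Delta)^G$.

**Proposition 2.1.** *Let $S\ne\emptyset$ and $0\ne x\in K_S^s$. Suppose that $K_{S\sqcup S}$ vanishes in degrees less than $2s$. Then $x\boxtimes x\ne0$. More precisely, the class of $\tilde H^{2s}_{C_2}\Delta_{S\sqcup S}$ determined by $x\boxtimes x$ restricts on $\Delta_S$ to*
$$\sum_i\mathrm{Sq}^ix\otimes u^{s-i}\in K_S\otimes H^*BC_2 .$$

*Proof.* Pull Steenrod's external square of $x$ back along (2). On $\Delta_{S\sqcup S}$ we obtain an equivariant class whose underlying class is $x\boxtimes x$. By (2.a), it is the only such class.

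On $\Delta_S$ we obtain the stated sum, by the definition of the Steenrod squares. This sum is non-zero because $\mathrm{Sq}^0x=x$. ∎

The closest earlier statements concern the first two layers of the nilpotent filtration. They are proved by loop space methods in [CGPS, Section 6] and [P].

**Corollary 2.2.** *If $x$ is extremal, so is every external power $x^{\boxtimes m}$, $m\ge1$.*

*Proof.* By Proposition 1.3, an extremal class satisfies the hypothesis of Proposition 2.1. Hence its external square is extremal. By iteration, $x^{\boxtimes 2^c}\ne0$ for all $c$, and so no power vanishes. ∎

## 3. The symmetries of an extremal class

Let $x\in K_S^s$ be extremal, and put $k=|S|=\lambda s$. For $i\in S$, let $\tau_i$ be the transposition of the two copies of $i$ in $S\sqcup S$. The $\tau_i$ generate an elementary abelian group $E$ of rank $k$. Its diagonal subgroup is the group $C_2$ of Section 2. Write $H^*BE=\mathbf F_2[v_i:i\in S]$.

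**Proposition 3.1.** *If $x\boxtimes x$ is fixed by $E$, then $1/\lambda$ is an integer.*

*Proof.* By (2.a), $x\boxtimes x$ determines a class $\zeta\in\tilde H_E^{2s}\Delta_{S\sqcup S}$. The group $E$ acts trivially on $\Delta_S$, so $\zeta$ restricts to an element of $K_S\otimes H^*BE$. Let
$$f\in K_S^s\otimes H^sBE$$
be its component of bidegree $(s,s)$. By Proposition 2.1, $f$ restricts to $x\otimes u^s$ on the diagonal subgroup. Hence $f\ne0$.

Fix $i\in S$, and let $S_i$ be obtained from $S$ by doubling only the element $i$. The fold map factors through $S_i$. This gives $E$-equivariant maps
$$\Delta_S\to\Delta_{S_i}\to\Delta_{S\sqcup S}.$$
The $\tau_l$ with $l\ne i$ act trivially on $\Delta_{S_i}$, so
$$\tilde H^*_E\Delta_{S_i}=\tilde H^*_{\langle\tau_i\rangle}\Delta_{S_i}\otimes\mathbf F_2[v_l:l\ne i].$$

By Proposition 1.3 and (2.a), the first factor vanishes in degrees less than $(k+1)/\lambda=s+1/\lambda$. If a class of degree $p$ in that factor is restricted to $\Delta_S$, its component in $K_S^s\otimes\mathbf F_2[v_i]$ is a multiple of $v_i^{\,p-s}$. Therefore $f$ is divisible by $v_i^{\lceil1/\lambda\rceil}$.

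This holds for every $i$. Since $f$ is a non-zero polynomial of degree $s$, we get
$$k\lceil1/\lambda\rceil\le s=k/\lambda .$$
Thus $1/\lambda$ is an integer. ∎

**Corollary 3.2.** *Suppose that $1/\lambda$ is not an integer. Under the symmetric group on its $2kr$ variables, $x^{\boxtimes2r}$ generates a representation of dimension at least $2^r$.*

*Proof.* Choose $i$ such that $w=(1+\tau_i)(x\boxtimes x)$ is non-zero. Then $w$ is extremal, so $w^{\boxtimes r}\ne0$ by Corollary 2.2.

The $r$ copies of $\tau_i$, one for each pair of factors, generate a group $G\cong(\mathbf Z/2)^r$. The class $w^{\boxtimes r}$ is the image of $x^{\boxtimes2r}$ under the norm element of $G$. Every non-zero ideal of $\mathbf F_2[G]$ contains the norm element. Hence $x^{\boxtimes2r}$ has zero annihilator, and it generates a free $\mathbf F_2[G]$-module. ∎

## 4. Construction of classes in the cohomology of $X$

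We keep the extremal class $x\in K_S^s$, with $k=|S|$. For a function $\beta:S\to\mathbf N$, write
$$u^{[\beta]}=\prod_iu_i^{2^{\beta(i)}},\qquad \|\beta\|=\sum_i2^{\beta(i)} .$$

**Lemma 4.1.** *There is an integer $a$, with $2^a>s$, that has the following property. For every injective function $\beta:S\to\{a,a+1,\dots\}$, there is a class $y_\beta\in K^{s+\|\beta\|}$ with $y_\beta/u^{[\beta]}=x$.*

*Proof.* The module $K_S$ vanishes below degree $s$, so its projection onto $K_S^s$ is $\mathcal A$-linear. Composing $\eta_{V_S}$ with the projections $K(V_S)\to K_S\to K_S^s$ gives an $\mathcal A$-linear map
$$\rho:K\to K_S^s\otimes H^*V_S .$$
By Lemma 1.4, every monomial of $\rho(z)$ involves all the variables.

Apply (1) to the map $V_{S_i}\to V_S$. Since $K^s_{S_i}=0$, substituting $u_i=u'+u''$ in $\rho(z)$ produces no monomial involving both $u'$ and $u''$. So all the exponents in $\rho(z)$ are powers of two, and we can write
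$$\rho(z)=\sum_c r_c(z)\otimes u^{[c]},\qquad c:S\to\mathbf N .$$
By Lemma 1.4, $x$ is a finite sum $\sum_j r_{c_j}(z_j)$. Choose $a$ such that $2^a>s$ and such that $a$ exceeds all the values of all the functions $c$ occurring in the $\rho(z_j)$.

Let $\xi_t$ be Milnor's generators of the dual Steenrod algebra. For $\theta\in\mathcal A$, the coefficient of $u^{[\beta]}$ in $\theta u^{[c]}$ is $\langle\theta,\xi(\beta,c)\rangle$, where
$$\xi(\beta,c)=\prod_{i\in S}\xi_{\beta(i)-c(i)}^{\,2^{c(i)}} .$$
Because $\beta$ is injective, the pairs $(\beta(i)-c(i),c(i))$ are distinct. No carry therefore occurs in the exponents of this monomial, and their binary digits recover the set of pairs. The sum of the two entries of a pair is $\beta(i)$, which recovers $i$. Thus distinct functions $c$ give distinct monomials.

Let $\theta_j$ be the element of the Milnor basis dual to $\xi(\beta,c_j)$. The coefficient of $u^{[\beta]}$ in $\rho(\theta_jz_j)$ is then $r_{c_j}(z_j)$. Take $y_\beta=\sum_j\theta_jz_j$. ∎

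The point of this lemma is that $a$ is fixed once and for all. It will not depend on the number of factors in the next statement.

**Proposition 4.2.** *Let $m\ge1$, and let $B$ be a set of $km$ integers, all at least $a$. The dimension of $H^*X$ in degree*
$$ms+\sum_{b\in B}2^b$$
*is at least that of the representation of the symmetric group generated by $x^{\boxtimes m}$.*

*Proof.* Put $S'=S\times\{1,\dots,m\}$. Choose a bijection $\beta:S'\to B$, with restrictions $\beta_1,\dots,\beta_m$ to the $m$ copies of $S$. We claim that
$$(y_{\beta_1}\cdots y_{\beta_m})/u^{[\beta]}=x^{\boxtimes m}. \tag{3}$$

The left side is the sum of the products $\prod_l(y_{\beta_l}/\mu_l)$ over all factorizations $u^{[\beta]}=\mu_1\cdots\mu_m$. Consider a non-zero term. Let $I_l$ be the set of variables of $\mu_l$, and let $s_l$ be the degree of $y_{\beta_l}/\mu_l$. Then $\sum s_l=ms$.

Lemma 1.4 and Proposition 1.3 give $|I_l|\le\lambda s_l$, and so $\sum|I_l|\le km$. The $I_l$ cover $S'$, so they are disjoint. Consequently $\mu_l=\prod_{i\in I_l}u_i^{2^{\beta(i)}}$, and
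$$s_l+\sum_{i\in I_l}2^{\beta(i)}=s+\|\beta_l\| .$$

It follows that $s_l\equiv s$ modulo $2^a$. Since $0\le s_l$ and $s<2^a$, this implies $s_l\ge s$. The $s_l$ have sum $ms$, so they all equal $s$. Uniqueness of binary expansions now gives $I_l=S\times\{l\}$. This proves (3).

Now fix $\beta$, and apply (3) to all the other bijections $S'\to B$. By (1), the image of the linear map
$$K^{ms+\|\beta\|}\to K_{S'}^{ms},\qquad z\mapsto z/u^{[\beta]},$$
contains every translate of $x^{\boxtimes m}$ under the symmetric group of $S'$. ∎

## 5. The integral case, and the end of the proof of Theorem 0.1

**Proposition 5.1.** *Suppose that $\lambda>0$ and that $j=1/\lambda$ is an integer. Then $H^*X$ has infinite transcendence degree.*

We first extend an extremal class over a smash product of Eilenberg–MacLane spaces.

**Lemma 5.2.** *Under this hypothesis, let $y\in K_S^t$ be extremal, with $k=|S|$ and $t=jk$. There is an $\mathcal A$-linear map*
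$$K_S\to\tilde H^*\bigl(K(\mathbf Z/2,j)^{\wedge k}\bigr)$$
*that sends $y$ to the bottom class $\iota^{\otimes k}$.*

*Proof.* Let $D(V_1,\dots,V_k)$ be the suspension spectrum of the quotient of $Z(V_1\oplus\dots\oplus V_k)$ by the maps that are independent of at least one summand. It is contravariant in each $V_i$, and it is trivial if some $V_i$ is zero. Moreover $D(\mathbf F_2,\dots,\mathbf F_2)=\Sigma^\infty\Delta_S$.

Let $W_\bullet$ be the simplicial vector space $K(\mathbf F_2,j)$. A basis of $W_p$ is indexed by the order-preserving surjections $[p]\to[j]$. Evaluating $D$ on $W_\bullet$ in each variable gives a $k$-fold cosimplicial spectrum. Let $\mathrm{Tot}_r$ be its partial totalization in total cosimplicial degrees at most $r$. The fibre of $\mathrm{Tot}_r\to\mathrm{Tot}_{r-1}$ is the product of the spectra $\Sigma^{-r}N^p$, where $p=(p_1,\dots,p_k)$ has sum $r$ and $N^p$ is the normalized term.

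The cohomology of $N^p$ is a sum of modules $K_I$ with $I=I_1\sqcup\dots\sqcup I_k$. Here $I_i$ is a non-empty set of basis elements of $W_{p_i}$ that is not contained in the image of any one degeneracy. Each surjection $[p_i]\to[j]$ has exactly $j$ jumps, and the jumps of the elements of $I_i$ must cover all $p_i$ possible places. Hence $j|I_i|\ge p_i$, and $j|I|\ge r$.

By Proposition 1.3, the cohomology of $N^p$ vanishes in degrees less than $r$. We conclude that:

- $H^*\mathrm{Tot}_r$ vanishes in negative degrees;
- the map $H^0\mathrm{Tot}_{r-1}\to H^0\mathrm{Tot}_r$ is injective.

Since $W_p=0$ for $p<j$ and $W_j=\mathbf F_2$, the first non-trivial stage is $\mathrm{Tot}_t=\Sigma^{-t}\Sigma^\infty\Delta_S$. Thus $y$ defines a non-zero element of $\operatorname{colim}_rH^0\mathrm{Tot}_r$. Choose a linear form $\ell$ on this colimit with $\ell(y)=1$. Extended by zero in positive degrees, $\ell$ is $\mathcal A$-linear.

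An element of $W_p$ is a linear map $\mathbf F_2\to W_p$. The functoriality of $D$ therefore gives a map of $k$-fold cosimplicial spectra
$$D(W_\bullet,\dots,W_\bullet)\to F(W_\bullet\wedge\dots\wedge W_\bullet,\ \Sigma^\infty\Delta_S).$$
Let $C_r$ be the $r$-skeleton of $|W_\bullet|^{\wedge k}$ for the product cell structure. Totalizing, we get compatible pairings
$$\mathrm{Tot}_r\wedge C_r\to\Sigma^\infty\Delta_S .$$
For $r=t$ we have $C_t=S^t$, and the pairing is the evident equivalence.

Each $C_r$ is finite. Taking cohomology and applying $\ell$ gives compatible $\mathcal A$-linear maps $K_S\to\tilde H^*C_r$. Restriction to $C_t$ shows that they send $y$ to $\iota^{\otimes k}$. Their limit is the required map. ∎

*Proof of Proposition 5.1.* Let $y\in K_S^t$ be extremal. Put $L=K(V_S)$ and $V'=\mathbf F_2^t$, and write $H^*V'=\mathbf F_2[w_1,\dots,w_t]$.

Compose the projection $L\to K_S$, the map of Lemma 5.2, and the map induced by products of $j$ classes of degree one. The result is an $\mathcal A$-linear map $L\to H^*V'$ sending $y$ to $w_1\cdots w_t$.

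By adjunction, the coefficient of $w_1\cdots w_t$ in the image of $y$ under $L\to T_{V'}L\otimes H^*V'$ is a non-zero element of $(T_{V'}L)^0$. Some character of this Boolean algebra is non-zero on it. By (1.a), this character corresponds to a map of unstable algebras $\varphi:L\to H^*V'$ such that $w_1\cdots w_t$ occurs in $\varphi(y)$.

Consider the map of unstable algebras
$$g=(\varphi\otimes1)\,\eta_{V_S}:K\to H^*V'\otimes H^*V_S .$$
Suppose that its image has transcendence degree $r<t$. By (1.d), the image lies in the algebra generated by $r$ linear forms. By Lemma 1.4, $\varphi(L)$ then lies in the algebra generated by their restrictions to $V'$.

But a polynomial of degree $t$ in fewer than $t$ linear forms vanishes in the exterior algebra $H^*V'/(w_1^2,\dots,w_t^2)$. It cannot contain the monomial $w_1\cdots w_t$, which is a contradiction.

So $K$ has transcendence degree at least $t$. By Corollary 2.2, there are extremal classes of arbitrarily large degree $t$. ∎

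**End of the proof of Theorem 0.1.** Since $Q\notin\mathcal U_0$, we have $\lambda>0$.

If $1/\lambda$ is an integer, Proposition 5.1 shows that $H^*X$ contains polynomial algebras on arbitrarily many homogeneous generators. The lower limit is then infinite.

Otherwise, choose an extremal class $x\in K_S^s$ with $k=|S|\le n$, and choose $a$ as in Lemma 4.1. Let $h$ be large, and let $r\geq 1$ satisfy $2kr\le h$. Apply Proposition 4.2 with $m=2r$ to each subset $B$ of $\{a,\dots,a+h-1\}$ with $2kr$ elements.

Distinct subsets give distinct degrees, and these degrees are at most $2^{a+h+1}$ when $h$ is large. By Corollary 3.2, each of them contributes at least $2^r$. With $\sigma=2^{1/2k}$, we obtain
$$b_X(2^{a+h+1})\ \ge\ 2^r\binom h{2kr}=\sigma^{2kr}\binom h{2kr}.$$

The largest of the terms $\sigma^i\binom hi$ is at least $(1+\sigma)^h/(h+1)$. The ratio of a term to the preceding one is at most $\sigma h$. Taking for $2kr$ the largest multiple of $2k$ that does not exceed the index of the largest term gives
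$$b_X(2^{a+h+1})\ \ge\ \frac{(1+\sigma)^h}{(h+1)(\sigma h)^{2k}} .$$
Since $b_X$ is non-decreasing, the lower limit is at least $\log_2(1+\sigma)\ge\gamma_n$. ∎

*Proof of Corollary 0.2.* The module $Q$ is finitely generated, so it lies in some $\mathcal U_n$. By Theorem 0.1, it is locally finite. It is therefore finite. ∎

*Proof of Corollary 0.3.* By Theorem 0.1, $Q\in\mathcal U_0$, so $\lambda=0$. Since $\tilde H^*X\in\mathcal Nil_1$, we have $K(V)=T_VK$ by (1.b). Proposition 1.3 then gives $\bar TK=0$, and so $K$ is locally finite. ∎

**Remark 5.3.** When $n=1$, the number $1/\lambda$ is always an integer. Thus any connected space with $QH^*X\in\mathcal U_1\setminus\mathcal U_0$ has cohomology of infinite transcendence degree.

## 6. Proof of Theorem 0.4

Since $M\in\mathcal Nil_d$ with $d\ge1$, we have $K(V)=T_VK$, and $K_S=\bar T^{|S|}M$ for $S\ne\emptyset$. The functor $T_V$ preserves tensor products, so all products in $T_VM$ are zero.

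The hypothesis $M/M_{2d}\in\mathcal U_1$ gives $\bar T^kM=\bar T^k(M_{2d})$ for $k\ge2$. By (1.b), these modules vanish in degrees less than $2d$.

If $x$ were a non-zero element of $(\bar TM)^d$, Proposition 2.1 would give $x\boxtimes x\ne0$. This contradicts the vanishing of products. Hence $(\bar TM)^d=0$.

Finally, $M^d=0$ because $X$ is $2d$-connected. Thus $T_VM$ vanishes in degrees at most $d$ for every $V$, and $M\in\mathcal Nil_{d+1}$ by (1.b). ∎
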